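# Efficient Design of a Security Index for False Data Attacks in Partially Measured Power Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The security index of a power network is the smallest number of meters that an attacker must corrupt to mislead the state estimator without being detected. We study how to reach a prescribed index at minimum cost. For arbitrary line reactances, this design problem admits no approximation unless P = NP. For generic reactances, we give polynomial time algorithms that apply to every topology, every existing set of meters and every target index. The sets of buses that can be left without a secure phase angle measurement are shown to form a matroid, so a greedy algorithm places such measurements optimally. For ordinary meters, we construct an integral polytope. It yields an optimal placement of angle meters, a 2-approximation for line flow meters, and a $(\Delta+1)$-approximation when injection meters are also allowed, where $\Delta$ is the maximum degree. The smallest measurement system with a given index is approximated within a factor 3, regardless of the degree.

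## I. Introduction

The operation of a power network rests on a state estimate computed from remotely collected measurements. Liu et al. [2] showed that coordinated changes to these measurements can bias the estimate and still pass the bad data detection test. The security index [3] counts the meters that such an attack must involve. An index of at least $k$ also means that the network stays observable after the loss of any $k-1$ meters.

Hendrickx, Johansson, Jungers, Sandberg and Sou [1] proved that the index of a given measurement is NP-hard to compute, and that it is a minimum cut when the network is fully measured. They closed by asking whether the index can be optimized efficiently under natural constraints. This design question is the subject of the present paper.

Several forms of it have been studied. Greedy heuristics for protecting meters and for placing secure phasor measurement units (PMUs) are proposed in [4], [5]. References [6], [7], [8] seek to exclude all attacks, or all attacks on given buses, rather than to reach a finite index. On the analysis side, [9] extends the cut approach through hypergraphs, and [10] finds the sparsest attack in polynomial time using topological observability [11]. We are not aware of an earlier design algorithm with a cost guarantee for a general target index in a partially measured network.

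The difficulty is that an attacker can make flow changes cancel at a metered bus. The attacks to be excluded are therefore not cuts. They correspond to families of disjoint sets of buses, and we show that these families can still be uncrossed. For generic reactances and arbitrary device costs, this gives the following guarantees.

| Devices to be placed | Guarantee | Lower bound unless P = NP |
|---|---|---|
| Secure angle measurements | exact | |
| Secure PMUs that also read the incident lines | $1+\ln(\Delta+1)$ | $\ln\Delta-O(\ln\ln\Delta)$ |
| Ordinary angle meters | exact | |
| Flow meters | 2 | some constant above 1 |
| All ordinary meters | $\Delta+1$ | $\Omega(\log n)$ |
| All ordinary meters, unit costs, none installed | 3 | some constant above 1 |

Other related work comes from combinatorial optimization. With flow meters only, our two design problems are source location, solved exactly in [12], and the $k$-edge-connected spanning subgraph problem, for which [13] obtains the factor 2. A matroid for source location under vertex-connectivity requirements appears in [14]. Our results extend the first two of these from graph cuts to the cocircuits of a hypergraphic matroid [15]. The integrality proof follows the uncrossing method of Edmonds and Giles [16], and its use of two nested sets follows Frank [17]. The new ingredients are the exchange argument of Theorem 2 and the polytope of Theorem 3.

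**Outline:** Section II defines the design problems, and Section III shows which versions are hard. Section IV restates the index combinatorially. Section V solves secure PMU placement, and Section VI treats meter placement. Section VII gives two examples.

## II. The Security Index Design Problem

### A. Power Network Model

We use the DC model of [1]. The network is a connected graph with a set $V$ of $n+1\ge 2$ buses and maximum degree $\Delta$. Line $e$ has susceptance (inverse reactance) $d_e>0$, and bus $v$ has phase angle $\theta_v$. We add a symbol $o\notin V$, the *ground*, with $\theta_o=0$. Each meter $m$ has a *footprint* $N_m$ and is of one of three kinds.

- A *flow meter* on the line $e=uv$ reads $d_e(\theta_u-\theta_v)$. Its footprint is $\{u,v\}$.
- An *injection meter* at $v$ reads $\sum_{e=vu}d_e(\theta_v-\theta_u)$. Its footprint consists of $v$ and its neighbors.
- An *angle meter* at $v$ reads $\theta_v$. Its footprint is $\{v,o\}$.

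As in [1], a bus has at most one injection meter. Flow and angle meters may be repeated. The measurement matrix of a set $M$ of meters is denoted by $H_M$.

All these meters can be attacked. In contrast, the angle of a *secured* bus is known reliably, because it carries a secure PMU or is the reference bus.

### B. Security Index and Design Problems

An undetectable attack adds $H_Mx$ to the measurements, where the angle error $x\in\mathbb R^V$ vanishes on the set $Z$ of secured buses. The security index of the system is

$$\alpha(M,Z)=\min\{\operatorname{card}(H_Mx): x\neq0,\ x_v=0\text{ for all }v\in Z\},\tag{1}$$

with $\alpha(M,V)=\infty$. Here card counts nonzero entries. If $Z$ is the reference bus and the system is observable, (1) is the smallest of the indices of the individual measurements in [1]. It is zero for an unobservable system.

In the following problems, the integer $k\ge1$ is part of the input and all costs are nonnegative.

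**Problem 1 (secure bus placement).** Given $M$ and a cost $w_v$ for each bus, find a cheapest $Z\subseteq V$ with $\alpha(M,Z)\ge k$.

**Problem 2 (meter placement).** Given $Z$ and a list $\mathcal M$ of candidate meters with costs $w_m$, find a cheapest $M\subseteq\mathcal M$ with $\alpha(M,Z)\geq k$.

Installed meters are candidates of cost zero. An installed flow meter that cannot be attacked is modeled by $k$ copies. The optimal cost is denoted by OPT.

A statement holds for *generic* susceptances if it holds outside the zero set of a nonzero polynomial in $(d_e)$ that depends only on the graph. It then holds with probability one under any distribution with a density.

## III. The Design Problem Is Hard in General

The next result explains the assumptions made in the rest of the paper.

**Theorem 1.** *Unless P = NP, there is a constant $c>0$ such that no polynomial time algorithm approximates*

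1. *Problem 1 or Problem 2 within any finite factor, if the susceptances are arbitrary positive rationals;*
2. *Problem 2 within $c\log n$;*
3. *within $c\log n$, the variant of Problem 1 that only restricts attacks changing the angle of a bus in a given target set.*

*The reductions for 2) and 3) use $k=2$ and are valid for all positive susceptances.*

*Proof.* 1) It is NP-hard to decide whether every nonzero vector in the column space of a rational matrix $G$ has at least $k$ nonzero entries, since this is the spark problem [18]. We may assume that $G$ has full column rank and no zero row.

Choose $u$ such that $Gu$ has no zero entry, and change the signs of rows so that $Gu>0$. Extend $u$ to a basis and add a large multiple of $u$ to the other basis vectors. This produces a positive matrix $G'$ with the same column space.

Form the complete bipartite network on the rows and columns of $G'$, with the entries as susceptances. Put an injection meter at each row bus. If exactly the row buses are secured, the attacks are the vectors $-G'x$.

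For Problem 1, give cost 0 to row buses and cost 1 to column buses. For Problem 2, secure the row buses and offer $k$ angle meters of cost 1 at each column bus. In both cases $\mathrm{OPT}=0$ exactly when the spark instance is positive.

2) Set cover has no $c\log n$-approximation [19]. Given an instance, create one bus per element and one per set, and join each set to its elements. Join all these buses to a secured reference bus. Install one flow meter on each reference–element line and two on each reference–set line. The candidates are the injection meters at the set buses, at cost 1.

An attack on at most one meter must have $x_j\ne0$ at exactly one bus $j$, which is an element bus. It changes the flow meter of $j$ and every injection meter adjacent to $j$. So the index is at least 2 exactly when the chosen sets form a cover.

3) Use the same graph, with one flow meter on each reference–element line and an injection meter at each set bus. The targets are the elements. Securing the reference costs 0, and securing any other bus costs 1.

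Suppose that neither an element $j$ nor any adjacent set bus is secured. Put $x_j=1$ and choose the angles of the adjacent set buses to cancel their injections. Only one meter changes.

Suppose instead that an adjacent set bus is secured. An attack with $x_j\neq 0$ changes the flow meter of $j$, and also either that injection meter or another flow meter. Finally, a secured element can be exchanged for a set containing it. The optimum is thus that of the set cover instance. ∎

**Remark 1.** With flow meters only and a single reference bus, (1) is the edge-connectivity of the metered lines. Problem 2 is therefore APX-hard even for $k=2$, unit costs and no installed meters [20].

## IV. The Security Index for Generic Reactances

This section collects what we need about the index itself. In substance it is known [10], [11], [15]. We give proofs because we need secured buses and a fractional version.

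### A. Reformulation in Terms of Subpartitions

A *subpartition* $\mathcal S$ of a set $U\subseteq V$ is a nonempty family of disjoint nonempty subsets of $U$, called *blocks*. Their union $X(\mathcal S)$ is its *support*. A meter $m$ *splits* a set $S$ if $N_m$ meets $S$ and is not contained in $S$. It *crosses* $\mathcal S$ if it splits some block.

Let $c_M(\mathcal S)$ be the number of meters of $M$ that cross $\mathcal S$, and define

$$f_M(\mathcal S)=c_M(\mathcal S)-|\mathcal S|+1 .$$

**Proposition 1.** *Let $U=V\setminus Z$. For all positive susceptances, $\alpha(M,Z)\ge k$ implies*

$$f_M(\mathcal S)\ge k\quad\text{for every subpartition }\mathcal S\text{ of }U.\tag{2}$$

*For generic susceptances, the converse holds for all $M$, $Z$ and $k$.*

*Proof.* First let $k=1$. The vectors that are constant on each block of $\mathcal S$ and zero elsewhere form a space of dimension $|\mathcal S|$. Meters that do not cross $\mathcal S$ vanish on this space. If $c_M(\mathcal S)<|\mathcal S|$, some nonzero vector in it changes no meter. This proves the first claim.

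Conversely, assume (2). Add an edge from every bus to $o$, and identify $Z\cup\{o\}$ into one root node. Let $r$ be the rank function of the graphic matroid of this graph. Associate with each meter an edge set $\Gamma_m$: its line for a flow meter, its ground edge for an angle meter, and all lines at its bus for an injection meter.

By Rado's theorem [21], the largest number of meters that have distinct representatives in their sets $\Gamma_m$ forming a forest is

$$\min_{M'\subseteq M}\ \Big(r\big(\textstyle\bigcup_{m\in M'}\Gamma_m\big)+|M\setminus M'|\Big).$$

Fix $M'$, and let $\mathcal S$ consist of the components of $\bigcup_{m\in M'}\Gamma_m$ that miss the root, including isolated buses. The rank term equals $|U|-|\mathcal S|$. No meter of $M'$ crosses $\mathcal S$, so (2) gives $|M\setminus M'|\ge|\mathcal S|$. Hence some $|U|$ meters have representatives that form a spanning tree $T$.

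Consider the determinant of their rows on the columns $U$, with each flow row divided by its susceptance. Let $T'\subseteq T$ consist of the representatives of the injection meters. Expand the injection rows by multilinearity. The coefficient of $\prod_{e\in T'}d_e$ has one term for each bijection that assigns to every selected injection bus an incident line of $T'$.

Two different bijections would give a cycle in $T'$, so there is only one. Its term is, up to sign, the determinant of the reduced incidence matrix of $T$, which is $\pm1$. The determinant is therefore a nonzero polynomial.

Repeating a meter does not change ranks, so only finitely many pairs $(M,Z)$ matter. The product of their polynomials defines genericity.

For general $k$, we have $\alpha(M,Z)\ge k$ exactly when the index stays positive after any deletion of at most $k-1$ meters. Likewise, (2) holds exactly when its version for $k=1$ survives every such deletion. Indeed, if $f_M(\mathcal S)\le k-1$, deleting $\min\{k-1,c_M(\mathcal S)\}$ crossing meters makes $f(\mathcal S)\le0$. ∎

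**Remark 2.** Our algorithms enforce (2) and never read the susceptances. Since (2) is necessary in all cases, their cost bounds hold for all susceptances. Only the security of the output requires genericity. If each $d_e$ is drawn independently and uniformly from $q$ positive values, the Schwartz–Zippel lemma bounds the probability that an output fails by $(n+1)\binom{|M|}{k-1}/q$.

### B. Efficient Evaluation

Let $z_{m,v}\in[0,1]$ be given for each meter $m$ and each $v\in N_m\cap U$. Write $z_m(X)=\sum_{v\in X\cap N_m}z_{m,v}$ for $X\subseteq U$, and define

$$\Phi_z(\mathcal S)=\sum_{m\text{ crosses }\mathcal S}\min\{1,z_m(X(\mathcal S))\}-|\mathcal S|+1.$$

If $z_{m,v}=1$ for $m\in M$ and $z_{m,v}=0$ otherwise, then $\Phi_z=f_M$.

**Proposition 2.** *For rational $z$, a subpartition of $U$ minimizing $\Phi_z$ can be found in polynomial time.*

*Proof.* We have $\Phi_z(\mathcal S)=1+a(X(\mathcal S))+\sum_{S\in\mathcal S}b(S)$, where

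$$a(X)=\sum_m\min\{1,z_m(X)\},\qquad b(S)=-1-\sum_{m:\,N_m\subseteq S}\min\{1,z_m(N_m)\}.$$

Both functions are submodular. Let $\hat b(X)$ be the minimum of $\sum_S b(S)$ over the partitions of $X$, with $\hat b(\emptyset)=0$. This function, the Dilworth truncation of $b$, is submodular, and an optimal partition can be found in polynomial time [21, Ch. 48].

It remains to minimize $a+\hat b$ over nonempty sets. This takes one submodular function minimization [22] over the sets containing $v$, for each $v\in U$. ∎

## V. An Exact Solution to Secure Bus Placement

### A. The Matroid of Unsecured Buses

**Theorem 2.** *Fix any network, any set $M$ of meters and any $k\ge1$. For generic susceptances, the sets $U\subseteq V$ with $\alpha(M,V\setminus U)\ge k$ are the independent sets of a matroid.*

*Proof.* Write $f=f_M$, and call a subpartition *weak* if $f(\mathcal S)\le k-1$. By Proposition 1, the sets in question are those that contain no support of a weak subpartition. Call the inclusion-minimal such supports *circuits*. We verify the circuit elimination axiom.

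Let $C_1\ne C_2$ be circuits, supporting weak subpartitions $\mathcal S_1$ and $\mathcal S_2$, and let $v\in C_1\cap C_2$. We must find a weak subpartition of $(C_1\cup C_2)\setminus\{v\}$.

*Case 1: some block of $\mathcal S_2$ lies in $C_1$.* Define

$$\mathcal A=\{B\in\mathcal S_2:B\subseteq C_1\},\qquad \mathcal B=\mathcal S_1\cup\{B\setminus C_1:B\in\mathcal S_2\setminus\mathcal A\}.$$

Then $|\mathcal A|+|\mathcal B|=|\mathcal S_1|+|\mathcal S_2|$. Also $\mathcal A\neq\mathcal S_2$, because $C_2\not\subseteq C_1$.

We claim that each meter crosses no more of $\mathcal A,\mathcal B$ than of $\mathcal S_1,\mathcal S_2$. A meter crossing $\mathcal A$ crosses $\mathcal S_2$. So it suffices to consider a meter $m$ that crosses $\mathcal B$ but not $\mathcal S_1$.

Such a meter splits some $B\setminus C_1$, so $N_m\not\subseteq C_1$. As it splits no block of $\mathcal S_1$, its footprint is disjoint from $C_1$. It therefore splits $B$ and does not cross $\mathcal A$. This proves the claim, and hence

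$$f(\mathcal A)+f(\mathcal B)\le f(\mathcal S_1)+f(\mathcal S_2)\le 2k-2.$$

The support of $\mathcal A$ is a proper subset of $C_2$, so $f(\mathcal A)\ge k$. Consequently $f(\mathcal B)\le k-2$.

Delete from $\mathcal B$ the block containing $v$. No new meter becomes crossing, so $f$ rises by at most one. The blocks $B\setminus C_1$ remain, so the result is nonempty. It is the required weak subpartition.

The case in which a block of $\mathcal S_1$ lies in $C_2$ is symmetric.

*Case 2: no block of either subpartition lies in the support of the other.* Define

$$\mathcal T_1=\{S\setminus C_2:S\in\mathcal S_1\},\qquad\mathcal T_2=\{B\setminus C_1:B\in\mathcal S_2\}.$$

Then $|\mathcal T_i|=|\mathcal S_i|$ for $i=1,2$.

Suppose that $m$ splits $S\setminus C_2$ but does not cross $\mathcal S_1$. Then $N_m\subseteq S$, and $N_m$ has points both inside and outside $C_2$. So $m$ crosses $\mathcal S_2$. It does not cross $\mathcal T_2$, since $N_m\subseteq C_1$. The same holds with the indices exchanged. Therefore

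$$f(\mathcal T_1)+f(\mathcal T_2)\le f(\mathcal S_1)+f(\mathcal S_2)\le2k-2.$$

One of $\mathcal T_1,\mathcal T_2$ is thus weak, and neither support contains $v$. ∎

### B. Placement Algorithms

**Corollary 1.** *For generic susceptances, the following algorithm solves Problem 1 exactly in polynomial time. Start with $Z=V$. Examine the buses in order of nonincreasing cost, and remove a bus from $Z$ whenever (2) continues to hold.*

*Proof.* This is the greedy algorithm for an independent set $V\setminus Z$ of maximum cost in the matroid of Theorem 2. Proposition 2 provides the independence test. ∎

A PMU often measures line currents as well as the angle of its bus. If it is secure, it then also secures the neighboring buses. More generally, suppose that device $j$ has a cost and secures a given set $B_j$ of at most $s$ buses.

**Corollary 2.** *For generic susceptances, a cheapest set of devices achieving index at least $k$ can be approximated within $1+\ln s$ in polynomial time.*

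*Proof.* A set $Z$ is feasible exactly when it spans the dual of the matroid of Theorem 2. Let $r^*$ be the dual rank function. Then $g(J)=r^*(\bigcup_{j\in J}B_j)$ is monotone, submodular and integer valued, with $g(\emptyset)=0$ and $g(\{j\})\le s$. For such a function, the greedy algorithm finds a set with maximum value of $g$ whose cost is within $1+\frac12+\dots+\frac1s$ of the optimum [23]. ∎

**Remark 3.** If each device secures a bus and its neighbors, then $s\le\Delta+1$. With $M=\emptyset$ and $k=1$, this is the dominating set problem. It is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$ [24], so Corollary 2 is optimal up to lower order terms.

## VI. An Efficient Solution to Meter Placement

### A. Construction of an Integral Polytope

Fix $Z$ and the candidates $\mathcal M$, and let $U=V\setminus Z$. We relax Problem 2 by allowing a meter to be bought separately for each unsecured bus of its footprint. The variable $z_{m,v}$ records the purchase of $m$ for bus $v$. The truncation at one in $\Phi_z$ ensures that the meter is still counted only once. Let

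$$Q=\{z:\ 0\le z\le1,\ \ \Phi_z(\mathcal S)\ge k\text{ for every subpartition }\mathcal S\text{ of }U\}.$$

**Theorem 3.** *The set $Q$ is a polytope whose vertices are all integral.*

*Proof.* We first describe $Q$ by linear inequalities. A *triple* $t=(\mathcal S,K,L)$ consists of a subpartition $\mathcal S$ of $U$ and sets $L\subseteq K\subseteq\mathcal M$, such that the footprint of each meter of $L$ lies inside a block of $\mathcal S$. Its support is $X=X(\mathcal S)$, and its inequality is

$$\langle a_t,z\rangle:=\sum_{m\notin K}z_m(X)\ \ge\ R(t):=k-1+|\mathcal S|-|K|+|L|.\tag{3}$$

Fix $\mathcal S$. The strongest inequality at a point $z$ is obtained by putting in $L$ all meters whose footprint lies inside a block, and in $K\setminus L$ all other meters with $z_m(X)>1$. That inequality says $\Phi_z(\mathcal S)\ge k$. Hence $Q$ is defined by (3) and the bounds $0\le z\le1$.

*Step 1: uncrossing two triples.* Let $t=(\mathcal S,K,L)$ and $t'=(\mathcal S',K',L')$ have intersecting supports $X$ and $X'$. Form the bipartite graph whose nodes are the blocks of $\mathcal S$ and of $\mathcal S'$, with an edge for each intersecting pair.

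Let $\mathcal S\wedge\mathcal S'$ have one block $S\cap S'$ for each edge. Let $\mathcal S\vee\mathcal S'$ have one block for each component, namely the union of its nodes. Their supports are $X\cap X'$ and $X\cup X'$. Both

$$t\wedge t'=(\mathcal S\wedge\mathcal S',K\cap K',L\cap L'),\qquad t\vee t'=(\mathcal S\vee\mathcal S',K\cup K',L\cup L')$$

are triples. In any graph, the number of edges plus the number of components is at least the number of nodes. Therefore

$$R(t\wedge t')+R(t\vee t')\ge R(t)+R(t').\tag{4}$$

The entry of $a_t$ at $(m,v)$ is 1 if $m\notin K$ and $v\in X$, and is 0 otherwise. It follows that, entry by entry,

$$a_{t\wedge t'}+a_{t\vee t'}\le a_t+a_{t'}.\tag{5}$$

Indeed, equality holds if $v$ lies in both supports or in neither. If $v$ lies only in $X$, the left side is the indicator of $m\notin K\cup K'$, and the right side is that of $m\notin K$. The remaining case is symmetric.

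Now let $z$ be a vertex of $Q$, and suppose that its set $F$ of fractional coordinates is nonempty. Call a triple *tight* if (3) holds with equality at $z$. If $t$ and $t'$ are tight and their supports intersect, then (4) and (5) show that $t\wedge t'$ and $t\vee t'$ are tight. They also show that (5) is an equality on every coordinate where $z>0$, and in particular on $F$.

*Step 2: a laminar family of tight triples.* Write $t\preceq t'$ if each block of $\mathcal S$ lies in a block of $\mathcal S'$, $K\subseteq K'$ and $L\subseteq L'$. Call a family of triples *laminar* if any two members are comparable or have disjoint supports.

Encode $t$ as the disjoint union $[t]$ of $K$, a copy of $L$, and the set of ordered pairs $(u,v)$ of buses in a common block, with $u=v$ allowed. Then $\preceq$ is inclusion of encodings. Moreover $[t\wedge t']=[t]\cap[t']$ and $[t\vee t']\supseteq[t]\cup[t']$. So the function $\psi(t)=|[t]|^2$ satisfies

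$$\psi(t\wedge t')+\psi(t\vee t')>\psi(t)+\psi(t')\tag{6}$$

for incomparable triples with intersecting supports.

Consider any nonnegative combination $p=\sum_ty_t\,a_t|_F$ over tight triples. The representations of $p$ with the same total weight form a compact set. Choose one that maximizes $\sum_ty_t\psi(t)$.

Its triples of positive weight form a laminar family. Otherwise we could move a small weight from two offending triples $t,t'$ to $t\wedge t'$ and $t\vee t'$. By Step 1 this preserves $p$, and by (6) it increases the objective.

Since $z$ is a vertex, the vectors $a_t|_F$ of the tight triples span $\mathbb R^F$. The cone they generate thus has nonempty interior. We have shown that this cone is covered by the spans of finitely many laminar families of tight triples. One of these families, say $\mathcal L$, must therefore span $\mathbb R^F$.

*Step 3: total unimodularity.* The members of $\mathcal L$ above a given member have intersecting supports, so they form a chain. Hence $\preceq$ organizes $\mathcal L$ as a rooted forest.

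Fix a coordinate $(m,v)$. The members whose support contains $v$ form a chain that is closed upward, and $K$ grows along this chain. The members with entry 1 at $(m,v)$ thus form an initial segment of the chain, which is an upward path in the forest.

The matrix with rows $a_t$, $t\in\mathcal L$, is therefore a network matrix, and is totally unimodular [21]. The vector $z|_F$ is the unique solution of a system with a submatrix of it and an integral right-hand side. So $z|_F$ is integral, a contradiction. ∎

### B. Approximation Guarantees

Let $s\geq1$ be an upper bound on $|N_m\cap U|$ over the candidates of positive cost.

**Theorem 4.** *For generic susceptances, a polynomial time algorithm either finds that Problem 2 is infeasible or returns a solution of cost at most $s\cdot\mathrm{OPT}$. In particular, whatever meters are already installed, its solution is*

1. *optimal, if the candidates of positive cost are angle meters;*
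2. *within a factor 2, if they are flow or angle meters;*
3. *within a factor $\Delta+1$ in general.*

*Proof.* Test feasibility by applying Proposition 2 to $\mathcal M$. The same proposition, with the choice of $K$ and $L$ described after (3), gives a separation oracle for $Q$. The ellipsoid method [22] therefore finds a vertex $z$ of $Q$ minimizing $\sum_{m,v}w_mz_{m,v}$. By Theorem 3, this vertex is integral.

Return $M=\{m: z_{m,v}=1\text{ for some }v\}$. Then $f_M\ge\Phi_z\ge k$, so $M$ is feasible by Proposition 1. Its cost is at most the objective value of $z$.

Now let $M^*$ be optimal. Set $z^*_{m,v}=1$ for $m\in M^*$ and $z^*_{m,v}=0$ otherwise. Then $\Phi_{z^*}=f_{M^*}\ge k$, so $z^*\in Q$. The objective value of $z^*$ is at most $s\cdot \mathrm{OPT}$. ∎

The most direct form of the question in [1] is to choose the measurements themselves, using as few meters as possible. Here the dependence on $\Delta$ disappears.

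**Corollary 3.** *Suppose that only the reference bus is secured, that every candidate has cost 1, and that $k\ge2$. For generic susceptances, Problem 2 can be approximated within a factor 3 in polynomial time.*

*Proof.* Applying (2) to the partition of $U$ into singletons gives $\mathrm{OPT}\ge n+k-1\ge n+1$. Buy all candidate injection meters, of which there are at most $n+1$, and reset their costs to zero. Theorem 4 completes the design with at most $2\,\mathrm{OPT}$ further meters. ∎

For $k=1$, any row basis is optimal.

**Remark 4.** These results also maximize the index under a budget, by trying $k=1,2,\dots$ up to the number of meters plus one. For secure or ordinary angle measurements, this gives the exact optimum. In the other cases, it reaches the best index attainable with the budget while spending at most the stated factor times the budget.

## VII. Illustrative Examples

Both examples use the complete graph on $n+1$ buses, generic susceptances and $2\le k\le n+2$.

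### A. Meter Placement

Secure only the reference bus. Meter all $n+1$ injections, and the flows on $k-2$ lines that form a forest. Every injection meter crosses every subpartition $\mathcal S$ of $U$. At most $n-|\mathcal S|$ lines of the forest fail to cross it. Hence

$$f_M(\mathcal S)\ge(n+1)+(k-2)-(n-|\mathcal S|)-|\mathcal S|+1=k.$$

This design has $n+k-1$ meters, which is optimal. A design with flow meters alone needs at least $k(n+1)/2$.

The example also shows that cuts cannot certify a design. With the injection meters alone, every cut is crossed by $n+1$ meters, yet the index is 2.

### B. Secure Bus Placement

Keep only the injection meters. For $\emptyset\ne Z\ne V$, the minimum of $f_M$ is attained by singletons and equals $|Z|+1$. So any $k-1$ secured buses are optimal for unit costs, and the matroid of Theorem 2 is uniform. Its circuits overlap for $3\le k\le n+1$, whereas with flow meters alone they are always disjoint.

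## VIII. Conclusions

For generic reactances, the design question of [1] has a positive answer, and full measurement is not needed. Secure and ordinary angle measurements can be placed optimally for any target index. Flow meters can be placed within a factor 2, and a smallest complete measurement system can be found within a factor 3. Theorem 1 shows that genericity cannot be dropped, and that exact placement of secure measurements does not extend to a prescribed subset of buses.

Some questions remain. For injection meters with arbitrary costs, there is a gap between the logarithmic lower bound and the factor $\Delta+1$. We have not treated injection measurements that cannot be attacked, such as those of zero-injection buses. Finally, (1) counts only exactly undetectable attacks, and guarantees against attacks that hide in measurement noise would need further ideas.
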